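\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bix}{\rule{0.6em}{0.6em}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{On Infravacua and the Hilbert Space\\ of Graviton Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prabhu, Satishchandran and Wald have posed the problem of finding a separable Hilbert space of asymptotic graviton states which carries the BMS group and admits unitary scattering. We first show that states with continuous memory cannot scatter in any representation of finite energy. We then use an ``infravacuum'' background to realise rough memories at finite energy. This yields a separable, BMS covariant representation of positive energy in which the memory of every hard process is created by a unitary operator. On this one space, every momentum conserving scattering matrix of the hard gravitons has a unitary, BMS invariant completion.
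\end{abstract}

\section{Introduction}
A gravitational collision leaves a permanent change in the shear at null infinity, called the memory. Radiation with nonzero memory does not lie in Fock space, and different memories belong to disjoint representations of the asymptotic field \cite{Ash}. For electrodynamics with massive charges, the corresponding difficulty is overcome by the dressing of Kulish and Faddeev \cite{KF}. Prabhu, Satishchandran and Wald \cite{PSW} asked what should replace this construction in gravity. They require
\begin{enumerate}
\item[(i)] the same representation for the incoming and the outgoing field,
\item[(ii)] a unitary scattering operator,
\item[(iii)] a continuous action of the BMS group,
\item[(iv)] incoming states for all hard processes, and
\item[(v)] separability.
\end{enumerate}
None of the candidates which they examined meets these demands, and they proposed to give up the use of a fixed Hilbert space. In particular, they rejected the direct integral over memories with the Lorentz invariant Gaussian measure. Its memories are not square integrable, so that the associated Fock spaces contain no states of finite energy.

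Partial solutions are known. For the Maxwell field, Herdegen \cite{He98} has constructed Gaussian direct integrals with positive energy in which all smooth memories are created by unitaries, but without Lorentz covariance; the conflict between these properties is reviewed in \cite{He24}. Prabhu and Satishchandran \cite{PS} obtained BMS covariant spaces by integrating over a single Lorentz orbit of memories. Such an orbit is finite-dimensional and is not stable under the changes of memory which collisions produce. For recent discussions of the soft sector, see also \cite{DH,FPT}.

Our approach rests on an idea which Kunhardt \cite{Ku}, following a proposal of Buchholz \cite{Bu}, used to improve the localisation of superselection sectors. He views the charges in front of an infrared cloud of the type found by Kraus, Polley and Reents \cite{KPR}. The cloud occupies a sequence of frequency shells, with angular momenta $l\le j$ in the $j$-th shell. It has finite energy, yet it absorbs all long-range tails except for the one mode which carries the charge. We shall use a cloud of this kind to absorb the supermomentum of the hard gravitons, except for the modes $l=0,1$ which carry energy and momentum.

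In Section~2 we prove that a background is unavoidable: conservation of supermomentum forbids a state with continuous memory to scatter, whichever outgoing representation is used. The background is constructed in Section~3. In Section~4 we obtain one representation in which (i)--(v) can be fulfilled for every choice of the hard scattering matrix. We do not construct the dynamics of quantum gravity. The hard scattering matrix is an input, and what we settle is whether the requirements can be met together with positivity of the energy and all BMS conservation laws.

We close this Introduction with the definition of the model. Write a graviton momentum as $k=\omega(1,n)$, $n\in S^2$. By a {\em section} we mean a symmetric trace-free $2$-tensor field on $S^2$. A wave function $v$ assigns to each $\omega>0$ a complex section $v(\omega)$, the Fourier transform of the Bondi news. The one-particle space $\cK$ is the $L^2$-space for the measure $dn\,d\omega/\omega$, to which all unspecified integrals refer. Let $P_\eta$ be the restriction to $\omega>\eta$ and put $\cK_0=\bigcup_{\eta>0}P_\eta\cK$. The Fock spaces over $\cK$ and $P_\eta\cK$ are $\cF$ and $\cF_\eta$, and $\Gamma$ denotes second quantisation. On any Fock space, the operators $W_0(v)=\exp(a^*(v)-a(v))$ satisfy the Weyl relations
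\begin{equation}\label{weyl}
W(v)W(w)=e^{-i\sigma(v,w)}W(v+w),\qquad
\sigma(v,w)=\int\im(\bar v\cdot w).
\end{equation}

The BMS group is $C^\infty_\R(S^2)\rtimes G$, where $G$ is the connected Lorentz group. A supertranslation $f$ acts on $\cK$ as $e^{i\omega f(n)}$. For $\Lambda\in G$, define $\kappa_\Lambda$ by $\Lambda^{-1}(1,n)=\kappa_\Lambda(n)(1,\Lambda^{-1}n)$. Functions and sections transform as $\Lambda f=\kappa_\Lambda\,(f\circ\Lambda^{-1})$ and $\tau(\Lambda)g=\kappa_\Lambda\,(\Lambda^{-1})^*g$, and $\tau(\Lambda)$ preserves the $L^2$-norm. The unitary $u(\Lambda)$ on $\cK$ is given by the same formula as $\tau(\Lambda)$, with the frequency argument replaced by $\kappa_\Lambda(n)\omega$.

Let $Df$ be the trace-free Hessian of $f$. One has $D\Lambda f=\tau(\Lambda)Df$, and the kernel of $D$ consists of the translations, $l\le1$. For real spherical harmonics $Y_{lm}$ with $l\ge2$, the sections
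$$ e_{lm}=DY_{lm}/d_l,\qquad d_l^2=\tfrac12(l-1)l(l+1)(l+2), $$
are orthonormal. Finally, fix a real $\chi\in C_c^\infty(1,2)$ with integral $1$ and put $\chi_\lambda(\omega)=\lambda^{-1}\chi(-\lambda^{-1}\ln\omega)$. These functions average over lower and lower frequencies as $\lambda\to\infty$.

\medskip\noindent
{\bf Definition:} An {\em asymptotic representation} is a family of unitaries $W(v)$, $v\in\cK_0$, on a separable Hilbert space $\cH$ which satisfies (\ref{weyl}) and the following conditions.
\begin{enumerate}
\item[(A1)] Its restriction to each $P_\eta\cK$ is a multiple of the Fock representation. The graviton momenta then have a joint spectral measure $E$ on the space of configurations $X$ with finitely many points above every frequency $\eta>0$.
\item[(A2)] The energy flux $J_X=\sum_{(\omega,n)\in X}\omega\,\delta_n$ is a finite measure on $S^2$ for $E$-almost all $X$.
\item[(A3)] There is an observable $\Delta$, the {\em memory}, with values in the real distributional sections, such that for every smooth complex section $g$
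$$ \mbox{s-}\!\lim_{\lambda\to\infty}W(\chi_\lambda g)=e^{2i\,\im\la\Delta,g\ra}. $$
\end{enumerate}

This covers the memory Fock spaces of \cite{Ash,PSW} with finite energy, and all their direct integrals. By (A3), $\Delta$ commutes with the operators $W(v)$, $v\in\cK_0$, and hence with $X$. In suitable units, the {\em supermomentum} is the distribution-valued observable
$$ Q=J_X+D^*\Delta,\qquad Q(f)=J_X(f)+\la\Delta,Df\ra . $$
Its conservation in a collision is the operator form of the leading soft graviton theorem \cite{HLMS,PSW}.

Let $\cM$ be the space of real $L^2$-sections $h=\sum h_{lm}e_{lm}$ for which $D^*h$ is a finite signed measure. It is Lorentz invariant and contains all $Df$. It also contains the memory $h_X$ of any configuration of finite energy, defined by
\begin{equation}\label{hX}
(h_X)_{lm}=J_X(Y_{lm})/d_l,\qquad\mbox{so that}\quad
\la h_X,Df\ra=J_X(f-f^{\rm tr}),
\end{equation}
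where $f^{\rm tr}$ is the part of $f$ with $l\le1$. The addition theorem gives
\begin{equation}\label{decay}
\sum_m h_{lm}^2\le C_h\,l^{-3},\qquad h\in\cM .
\end{equation}
Let $\cL$ consist of the wave functions $v$ such that $P_\eta v\in\cK$ for all $\eta>0$ and
$$ \int_{\omega<1}\omega^{-\delta}|v-v_0|^2<\infty
\qquad\mbox{for some $v_0\in\cM$ and $\delta>0$.} $$
This real vector space is BMS invariant. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\int_0^\eta\|v(\omega)-v_0\|\,\frac{d\omega}{\omega}\le C_v\,\eta^{\delta/2},
\qquad\eta\le1,
\end{equation}
so $\sigma$ is well defined on $\cL$. We call an asymptotic representation {\em complete} if $W$ extends to $\cL$, with (\ref{weyl}) and with $s\mapsto W(sv)$ strongly continuous. Then (\ref{weyl}) and (A3) imply
\begin{equation}\label{shift}
W(v)^*\,\Delta\,W(v)=\Delta+v_0 ,
\end{equation}
so the radiation of any hard process can be added to a state without leaving $\cH$.

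\section{Trivial scattering in front of a regular memory}
Conservation of the asymptotic charges is known to force the amplitudes between Fock states to vanish \cite{KPRS}. A perturbative calculation of Carney et al.\ \cite{CCNS} indicates, moreover, that undressed wave packets do not scatter at all. We prove that no choice of the outgoing representation repairs this.

\begin{prop}\label{nogo}\quad
\begin{enumerate}
\item Let $S:\cH\to\cH'$ be a unitary between the spaces of two asymptotic representations which intertwines the operators $e^{iQ(f)}$. Suppose that in the state $\Psi\in\cH$ the memory is continuous with probability one. Then
$$ E'(B)\,S\Psi=S\,E(B)\Psi $$
for every Borel set $B$ of configurations.
\item In a complete asymptotic representation, the memory is integrable with probability zero in every state.
\end{enumerate}
\end{prop}

The first part says that the outgoing gravitons have exactly the momenta of the incoming ones. It applies to Fock states and to all states in direct integrals over smooth memories.

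For the proof, we measure $Q$ with a sequence of shrinking test functions. Choose a smooth $\varphi:\R\to[0,1]$ with $\varphi(0)=1$ and $\varphi=0$ on $[1,\infty)$, and put $\varphi_{n,j}(n')=\varphi(j^2(1-n\cdot n'))$. Call $n$ a {\em regular point} of a distributional section $\Delta$ if $\la\Delta,D\varphi_{n,j}\ra\to0$ as $j\to\infty$. This is a Borel condition on $(n,\Delta)$. For a finite measure $J$, on the other hand,
\begin{equation}\label{atom}
\lim_{j\to\infty}J(\varphi_{n,j})=J(\{n\}).
\end{equation}

\begin{lem}\label{regular}\quad
\begin{enumerate}
\item Every Lebesgue point of an integrable section is regular.
\item In any asymptotic representation, almost all values $(X,\Delta)$ have the following property. The gravitons in $X$ have distinct directions, and if almost every point of $S^2$ is regular for $\Delta$, then all these directions are regular for $\Delta$.
\end{enumerate}
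\end{lem}
Proof: Let $n$ be a Lebesgue point, and let $g$ be smooth with $g(n)=\Delta(n)$. The function $\varphi_{n,j}$ is supported in a cap of area $O(j^{-2})$, and $|D\varphi_{n,j}|\le Cj^2$. Hence $\la\Delta-g,D\varphi_{n,j}\ra$ and $\la g,D\varphi_{n,j}\ra=\la D^*g,\varphi_{n,j}\ra$ both tend to zero.

For part 2, fix $\eta>0$ and write $\cH=\cF_\eta\otimes\cH_\eta$ according to (A1). The memory commutes with the irreducible Weyl system on the first factor, so it acts on the second. The joint spectral measure of $\Delta$ and of the momenta above $\eta$ therefore has the null sets of a product measure. Its factor for the momenta is Lebesgue measure in each $N$-particle sector. Fubini's theorem gives the assertion for the gravitons above $\eta$, and we let $\eta\to0$ along a sequence.
\Bix

\medskip
Physically, each graviton contributes an atom to $Q$, and a memory which commutes with the field cannot be adjusted to cancel that atom. This is the basis of the

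\medskip\noindent
Proof of Prop.~\ref{nogo}: Put $\Psi_B=E(B)\Psi$. In this state, $Q$ lies almost surely in the set of distributions $J_X+D^*\Delta$ with $\Delta$ continuous and with $X\in B$ of finite energy and distinct directions. This set is analytic, hence universally measurable. The supermomentum has the same characteristic functional, and thus the same distribution, in $S\Psi_B$. So for almost every value $(X',\Delta')$ in the state $S\Psi_B$ there is such a pair $(X,\Delta)$ with
\begin{equation}\label{cons}
J_{X'}+D^*\Delta'=J_X+D^*\Delta .
\end{equation}
All points are regular for $\Delta$. By (\ref{atom}) and (\ref{cons}), a point $n$ is then regular for $\Delta'$ iff $J_{X'}(\{n\})=J_X(\{n\})$. This holds for all but countably many $n$. By Lemma~\ref{regular}, it therefore holds for every direction occurring in $X'$, which means that $J_{X'}\le J_X$. Evaluating (\ref{cons}) on $f=1$ shows that the two measures have the same mass. Hence they coincide, and $X'=X\in B$. We have shown that $S\Psi_B\in E'(B)\cH'$. The same is true for the complement of $B$, and part 1 follows.

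Now let the representation be complete, and let $\nu$ be a finite measure with the same null sets as the spectral measure of $\Delta$. By (\ref{shift}), $\nu$ is quasi-invariant under translations by $\cM$. So is its restriction $\nu_1$ to the integrable sections, since $\cM\subset L^2$. By Lemma~\ref{regular} and Fubini's theorem, some $n$ is regular for $\nu_1$-almost all $\Delta$. Let $X=\{(1,n)\}$. Then $\la h_X,D\varphi_{n,j}\ra\to1$ by (\ref{hX}), so $n$ is regular for $\Delta+h_X$ only on a $\nu_1$-null set. Together with quasi-invariance, this forces $\nu_1=0$.
\Bix

\section{Infravacuum backgrounds with rough memory}
By Prop.~\ref{nogo}, a complete representation must contain memories which are not integrable functions. If all multipoles of such a memory are radiated with one frequency profile, the energy is infinite. In this section we avoid this by sending the higher multipoles to lower frequencies. We then add a background which makes the memory invisible to measurements of the energy flux.

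\subsection{Preliminaries on coherent states}
The coherent representations with finite energy go back to Roepstorff \cite{Ro}. Let $\phi$ be a wave function with $\int\omega|\phi|^2<\infty$, not necessarily in $\cK$. For $v\in\cK_0$ and for real measurable functions $F(\omega,n)$ with $|F|\le C\omega$, define unitaries on $\cF$ by
\begin{align*}
W_\phi(v)&=e^{2i\sigma(\phi,v)}\,W_0(v),\\
U_\phi(F)&=e^{i\int|\phi|^2\sin F}\;W_0\big((e^{iF}-1)\phi\big)\,\Gamma(e^{iF}).
\end{align*}
If $v$ and $F$ vanish for $\omega\le\eta$, the Weyl relations give
\begin{equation}\label{cut}
\begin{split}
W_\phi(v)&=W_0(P_\eta\phi)^*\,W_0(v)\,W_0(P_\eta\phi),\\
U_\phi(F)&=W_0(P_\eta\phi)^*\,\Gamma(e^{iF})\,W_0(P_\eta\phi).
\end{split}
\end{equation}
Thus $W_\phi$ satisfies (A1), and for such $F$
\begin{equation}\label{sum}
U_\phi(F)=\exp\Big(i\sum_{k\in X}F(k)\Big).
\end{equation}
By dominated convergence, $U_\phi(F_j)\to U_\phi(F)$ strongly whenever $F_j\to F$ pointwise with $|F_j|\le C\omega$. In particular, $U_\phi(sP_\eta\omega)$ converges as $\eta\to0$ to $U_\phi(s\omega)$, which is continuous in $s$. L\'evy's continuity theorem now shows that the total energy is almost surely finite. Hence (A2) holds, and (\ref{sum}) extends to all $F$ with $|F|\le C\omega$.

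The next lemma expresses that a calorimeter is insensitive to the phase and the polarisation of $\phi$.

\begin{lem}\label{modulus}
Let $\phi,\phi'$ have finite energy, let $P_\eta\phi'=0$, and suppose that $\int(|\phi|-|\phi'|)^2<\infty$. Then there is a unitary $Y$ on $\cF$, depending measurably on $\phi$, such that
$$ YU_\phi(F)Y^*=U_{\phi'}(F),\qquad YW_\phi(v)Y^*=W_0(v) $$
for all $F$ as above and all $v\in P_\eta\cK$.
\end{lem}
Proof: At each $(\omega,n)$, choose a unitary $\Theta$ of the two-dimensional polarisation space which turns $\phi$ into a positive multiple of $\phi'$. If one of the two vectors vanishes, put $\Theta=1$. The choice can be made as a Borel function of the two vectors. Then $\psi=\Theta\phi-\phi'$ has modulus $\big||\phi|-|\phi'|\big|$, so $\psi\in\cK$. Put $Y=W_0(\psi)\Gamma(\Theta)$.

Since $\Theta$ commutes with $e^{iF}$, conjugation with $\Gamma(\Theta)$ takes $U_\phi(F)$ to $U_{\phi'+\psi}(F)$. Conjugation with $W_0(\psi)$ takes this operator to $U_{\phi'}(F)$. The latter follows from (\ref{cut}) if $F$ vanishes near $\omega=0$, and by continuity in general. The second relation holds because $\Theta=1$ and $\psi=\phi$ for $\omega>\eta$.
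\Bix

\subsection{Rough memory with finite energy}
Choose numbers $c_l$, $l\ge2$, with
\begin{equation}\label{cl}
0<c_l\le l,\qquad\sum_l\frac1{c_l\,l^3}<\infty .
\end{equation}
Let $\mu$ be the law of $\Delta=\sum\Delta_{lm}e_{lm}$, where the $\Delta_{lm}$ are independent centred Gaussian variables of variance $c_l$. The first condition puts $\Delta$ almost surely in the Sobolev space $H^{-2}$. The second makes the fluctuations large enough to absorb every $h\in\cM$, in the sense that $\sum h_{lm}^2/c_l<\infty$ by (\ref{decay}).

We identify $L^2(\mu)$ with the Fock space over $\ell^2$ by setting $\Delta_{lm}=\sqrt{c_l}\,(a_{lm}+a_{lm}^*)$. Whenever $\sum h_{lm}^2/c_l<\infty$, the Weyl operator $V(h)$ of the real sequence $h_{lm}/(2\sqrt{c_l})$ satisfies
\begin{equation}\label{V}
V(h)^*\,\Delta\,V(h)=\Delta+h .
\end{equation}

As in \cite{KPR,Ku}, we divide the low frequencies into shells. The $j$-th shell, $j\ge1$, is $e^{-j-1}<\omega\le e^{-j}$; it has measure $1$ for $d\omega/\omega$. Let $\Pi_j$ be the projection onto the span of the $e_{lm}$ with $l\le j$. To a memory $\Delta$ we assign the real wave function
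$$ (R\Delta)(\omega)=\Pi_j\Delta\quad\mbox{in the $j$-th shell},\qquad
(R\Delta)(\omega)=0\quad\mbox{for $\omega>e^{-1}$}. $$
Its energy is at most $\sum_je^{-j}\|\Pi_j\Delta\|^2$, which is finite for every distribution $\Delta$. For $v\in\cL$, put
$$ p_{lm}(v)=\int_0^{e^{-l}}\la e_{lm},\im v(\omega)\ra\,\frac{d\omega}{\omega},\qquad
z_{lm}(v)=\frac{(v_0)_{lm}}{2\sqrt{c_l}}+2i\sqrt{c_l}\,p_{lm}(v). $$
Since $v_0$ is real, (\ref{tail}) gives $\sum_mp_{lm}(v)^2\le C_v^2e^{-\delta l}$. The same estimate permits us to interchange sums and integrals to obtain, for every distribution $\Delta$,
\begin{equation}\label{pair}
\sigma(R\Delta,v)=\sum_{l,m}\Delta_{lm}\,p_{lm}(v).
\end{equation}

\begin{lem}\label{T}
The formula $Tv=z(v)\oplus(v-Rv_0)$ defines a real linear symplectic operator $T:\cL\to\ell^2\oplus\cK$.
\end{lem}
Proof: The real part of $z(v)$ is square summable by (\ref{decay}) and (\ref{cl}), and its imaginary part decreases exponentially. Furthermore, $v-v_0$ is square integrable on $\omega<1$, and $\|v_0-\Pi_jv_0\|^2\le Cj^{-2}$ is summable. Hence $v'=v-Rv_0\in\cK$. Since $Rv_0$ and $Rw_0$ are real, (\ref{pair}) yields
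$$ \sigma(v,w)-\sigma(v',w')
=\sum_{l,m}\big((v_0)_{lm}\,p_{lm}(w)-(w_0)_{lm}\,p_{lm}(v)\big). $$
The right-hand side equals $\im\la z(v),z(w)\ra$.
\Bix

\medskip\noindent
{\bf Remark:} The splitting of $v$ into a memory and a square integrable remainder, with a Gaussian measure for the former, is that of Herdegen \cite{He98}. The new element in Lemma~\ref{T} is the use of $R$ in place of a fixed frequency profile.

\subsection{A background which hides the memory}
A change of $\Delta$ alters the distribution of infinitely many gravitons in the cloud $R\Delta$, and these gravitons carry supermomentum themselves. We remove this feedback by a device familiar from quantum optics: a displacement in quadrature with a strong coherent field hardly changes its intensity. Put $b_j=j^{10}$ and
$$ \beta(\omega)=b_j\;{\rm sgn}\sin(2\pi b_j\ln\omega)\;e_{20}
\quad\mbox{in the $j$-th shell}, $$
with $\beta=0$ for $\omega>e^{-1}$. The scalar factor has mean zero in every shell, and its primitive with respect to $\ln\omega$ is bounded. For $v\in\cL$ we define $\sigma(i\beta,v)$ by integrating shell by shell. The resulting series converges by (\ref{tail}), since $v$ may be replaced with $v-v_0$ in each term.

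\medskip\noindent
{\bf Definition:} The {\em infravacuum representation} on $\cH^\circ=L^2(\mu)\otimes\cF$ is
$$ W^\circ(v)=e^{2i\sigma(i\beta,v)}\,W_0(Tv),\qquad v\in\cL . $$

By (\ref{pair}), its restriction to $\cK_0$ is a direct integral of coherent representations,
\begin{equation}\label{int}
W^\circ(v)=\int^\oplus W_{\phi_\Delta}(v)\,d\mu(\Delta),\qquad
\phi_\Delta=R\Delta+i\beta .
\end{equation}
Every $C^r$-norm of $\phi_\Delta(\omega)$ grows at most polynomially with the number of the shell. Hence $\phi_\Delta$ describes a smooth classical news tensor of finite energy, although its memory is rough.

\begin{lem}\label{hide}
For $\mu$-almost all $\Delta$, one has $\int(|\phi_\Delta|-|\beta|)^2<\infty$.
\end{lem}
Proof: Both $R\Delta$ and $\beta$ are real, so $|\phi_\Delta|^2=|R\Delta|^2+|\beta|^2$. For $a\ge0$ and $b>0$,
$$ \big(\sqrt{a^2+b^2}-b\big)^2\le\min(a,a^2/b)^2\le a^{5/2}b^{-1/2}. $$
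By rotation invariance, the Gaussian vector $(\Pi_j\Delta)(n)$ has mean square $\sum_{l\le j}(2l+1)c_l/4\pi\le j^3$ for every $n$. Its absolute moment of order $5/2$ is therefore at most $Cj^{15/4}$. Moreover, $|e_{20}|$ is proportional to $\sin^2\vartheta$, so $|e_{20}|^{-1/2}$ is integrable over $S^2$. The expectation of the integral in question is thus bounded by $C\sum_jj^{15/4}\,j^{-5}<\infty$.
\Bix

\medskip
The background does not prevent the memory from being measured by the field itself.

\begin{lem}\label{frame}
$W^\circ$ is a complete asymptotic representation with memory $\Delta$. The limit in (A3) is unchanged if $\chi_\lambda(\omega)$ is replaced with $\chi_\lambda(\kappa(n)\omega)$ for a smooth function $\kappa>0$. The operators $U^\circ(f)=e^{iQ(f)}$ satisfy
\begin{equation}\label{cov}
U^\circ(f)\,W^\circ(v)\,U^\circ(f)^*=e^{i\la v_0,Df\ra}\,W^\circ(e^{i\omega f}v),
\qquad v\in\cL .
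\end{equation}
\end{lem}
Proof: The Weyl relations and the continuity in $s$ follow from Lemma~\ref{T}. Conditions (A1) and (A2) follow from (\ref{int}) and Section~3.1.

For (A3), put $w_\lambda(\omega,n)=\chi_\lambda(\kappa(n)\omega)g(n)$. Then $\|w_\lambda\|^2=O(1/\lambda)$, so $W_0(w_\lambda)\to1$ strongly. An integration by parts in $\ln\omega$ gives $\sigma(i\beta,w_\lambda)=O(1/\lambda)$. Next, $w_\lambda$ is supported in the shells with $\lambda-C\le j\le2\lambda+C$, where $\|w_\lambda(\omega)\|_{H^2}=O(1/\lambda)$. Since $\Pi_j\Delta\to\Delta$ in $H^{-2}$ and $\int w_\lambda(\omega)\,d\omega/\omega=g$, it follows that $\sigma(R\Delta,w_\lambda)\to\im\la\Delta,g\ra$ almost surely. Dominated convergence in (\ref{int}) gives the asserted limit.

To prove (\ref{cov}), let $J_\eta$ be the flux of the gravitons above $\eta$. The unitary $e^{iJ_\eta(f)}$ belongs to $W^\circ(P_\eta\cK)''$, so it commutes with the second factor in $W^\circ(v)=W^\circ(P_\eta v)W^\circ(v-P_\eta v)$. Hence
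$$ e^{iJ_\eta(f)}\,W^\circ(v)\,e^{-iJ_\eta(f)}=W^\circ(v+P_\eta w),\qquad
w=(e^{i\omega f}-1)v . $$
Here $w\in\cL$ and $w_0=0$. By (\ref{tail}) and dominated convergence, $TP_\eta w\to Tw$ and $\sigma(i\beta,P_\eta w)\to\sigma(i\beta,w)$ as $\eta\to0$. Thus conjugation with $e^{iJ_X(f)}$ takes $W^\circ(v)$ to $W^\circ(e^{i\omega f}v)$. By (\ref{shift}), conjugation with $e^{i\la\Delta,Df\ra}$ supplies the phase in (\ref{cov}).
\Bix

\section{Unitary scattering in front of the infravacuum}
By a {\em hard scattering matrix} with threshold $\eta>0$ we mean any unitary $S_h$ on $\cF_\eta$ which commutes with the spacetime translations. Our main result is the following.

\begin{prop}\label{main}
For every sequence satisfying (\ref{cl}), there is a complete asymptotic representation $W$ on a separable Hilbert space $\cH$ with these properties.
\begin{enumerate}
\item $\cH$ carries a strongly continuous unitary representation $U$ of the BMS group, with $U(f)=e^{iQ(f)}$ and with energy-momentum spectrum in the closed forward light cone. For $v\in\cL$,
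\begin{align*}
U(\Lambda)W(v)U(\Lambda)^*&=W(u(\Lambda)v),\\
U(f)W(v)U(f)^*&=e^{i\la v_0,Df\ra}\,W(e^{i\omega f}v).
\end{align*}
\item For every $\eta>0$ there are isometries $I_r:\cF_\eta\to\cH$, $r=1,2,\dots$, with
$$ \mbox{\rm s-}\!\lim_{r\to\infty}\big(W(v)I_r-I_rW_0(v)\big)=0,\qquad v\in P_\eta\cK . $$
For every hard scattering matrix $S_h$ with threshold $\eta$ there is a unitary $S$ on $\cH$ which commutes with $U$ and satisfies
$$ \mbox{\rm s-}\!\lim_{r\to\infty}\big(SI_r-I_rS_h\big)=0 . $$
\item For $c_l=1$, the spectral measure of the memory is equivalent to the Lorentz invariant Gaussian measure. For $c_l=l^{-2}\ln^2l$, the memory lies almost surely in $H^{-s}$ for all $s>0$.
\end{enumerate}
\end{prop}

With $W$ as the incoming and $S^*WS$ as the outgoing field, the requirements (i)--(v) are fulfilled. The representation depends neither on $\eta$ nor on $S_h$. The operator $S$ does not depend on $r$ and conserves all BMS charges exactly. The index $r$ only labels preparations of the background, and every hard amplitude is recovered as
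$$ \la\Phi',S_h\Phi\ra=\lim_{r\to\infty}\la I_r\Phi',S\,I_r\Phi\ra . $$
Part 3 shows that the measure discarded in \cite{PSW} can be used after all, and that part 2 of Prop.~\ref{nogo} is sharp on the Sobolev scale.

We first construct $S$ in the fixed Lorentz frame of Section~3. The general statement will be reduced to this case.

Fix $\eta>0$ and put $\phi'=i(1-P_{\eta/2})\beta$. By Lemma~\ref{hide}, we may apply Lemma~\ref{modulus} with threshold $\eta/2$ to $\phi_\Delta$ and $\phi'$, for almost every $\Delta$. Let $Y$ be the direct integral of the resulting unitaries. Write $\cF=\cF_\eta\otimes\cF^{\rm s}$, where $\cF^{\rm s}$ is the Fock space of the frequencies below $\eta$, with Fock vacuum $\Omega$. On $L^2(\mu)\otimes\cF_\eta\otimes\cF^{\rm s}$ we then have
\begin{align}
YU^\circ(f)Y^*&=e^{i\la\Delta,Df\ra}\otimes e^{iJ_X(f)}\otimes U^{\rm s}(f),\label{prod}\\
YW^\circ(v)Y^*&=1\otimes W_0(v),\qquad v\in P_{\eta/2}\cK .\label{hard}
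\end{align}
In (\ref{prod}), $X$ is the finite configuration of momenta in $\cF_\eta$, and $U^{\rm s}(f)$ is the factor of $U_{\phi'}(\omega f)$ acting on $\cF^{\rm s}$. The purpose of the background $\beta$ was to make this last factor independent of $\Delta$.

We can now use the dressing transformation which, on a formal level, decouples hard from soft variables \cite{KF,MP,BP}. Let $Z$ act as $V(h_X)$ on $L^2(\mu)$ at each value of $X$. The map $X\mapsto V(h_X)$ is strongly measurable, so $Z$ is a unitary on $L^2(\mu)\otimes\cF_\eta$. Let $\psi_r\in L^2(\mu)$ be the squeezed vector whose square is the density of the centred Gaussian measure with variances $rc_l$ for $l\le r$ and $c_l$ for $l>r$; we take $\psi_r>0$. Omitting identity factors, put
$$ S^\circ=Y^*Z^*S_hZ\,Y,\qquad I_r^\circ\Phi=Y^*(\psi_r\otimes\Phi\otimes\Omega). $$

\begin{lem}\label{lift}
The unitary $S^\circ$ commutes with all $U^\circ(f)$, and $S^\circ I_r^\circ-I_r^\circ S_h\to0$ strongly.
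\end{lem}
Proof: By (\ref{V}), conjugation with $Z$ replaces $\Delta$ with $\Delta-h_X$. Hence (\ref{hX}) and (\ref{prod}) give
$$ ZY\,U^\circ(f)\,Y^*Z^*=e^{i\la\Delta,Df\ra}\otimes e^{iJ_X(f^{\rm tr})}\otimes U^{\rm s}(f). $$
The middle factor is an ordinary translation, so this operator commutes with $S_h$. This proves the first assertion.

For the second, a Gaussian integral gives, for every $h$ with $\sum h_{lm}^2/c_l<\infty$,
$$ \la\psi_r,V(h)\psi_r\ra
=\exp\Big(-\frac1{8r}\sum_{l\le r}\sum_m\frac{h_{lm}^2}{c_l}
-\frac18\sum_{l>r}\sum_m\frac{h_{lm}^2}{c_l}\Big)\longrightarrow1 . $$
By dominated convergence in $X$, it follows that $\|(Z-1)(\psi_r\otimes\Phi)\|\to0$ for each $\Phi\in\cF_\eta$. Finally,
$$ \|S^\circ I_r^\circ\Phi-I_r^\circ S_h\Phi\|
\le\|(Z-1)(\psi_r\otimes\Phi)\|+\|(Z-1)(\psi_r\otimes S_h\Phi)\|, $$
and both terms tend to zero.
\Bix

\medskip
It remains to integrate over the frame to which the background refers. This is Mackey's induction, which also underlies the orbit spaces of \cite{PS}.

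\medskip\noindent
Proof of Prop.~\ref{main}: Let $\cH=L^2(G;\cH^\circ)$ with Haar measure. This space is separable. Define
\begin{align*}
(W(v)\Psi)(\Lambda)&=W^\circ(u(\Lambda)^{-1}v)\,\Psi(\Lambda),&
(U(\Lambda')\Psi)(\Lambda)&=\Psi(\Lambda'^{-1}\Lambda),\\
(U(f)\Psi)(\Lambda)&=U^\circ(\Lambda^{-1}f)\,\Psi(\Lambda),&
(S\Psi)(\Lambda)&=S^\circ\,\Psi(\Lambda).
\end{align*}
The operator fields are measurable by their explicit formulae, and $W$ inherits the Weyl relations and the continuity in $s$ from $W^\circ$.

In the fibre over $(\Lambda,\Delta)$, conjugation with $\Gamma(u(\Lambda))$ turns the restriction of $W$ to $\cK_0$ into the coherent representation with wave function $u(\Lambda)\phi_\Delta$. This wave function has finite energy, so (A1) and (A2) hold. The graviton momenta in the fibre over $\Lambda$ are the $\Lambda$-transforms of those of $W^\circ$, so the flux there is $f\mapsto J_X(\Lambda^{-1}f)$. Since
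$$ u(\Lambda)^{-1}(\chi_\lambda g)=\chi_\lambda(\kappa_{\Lambda^{-1}}\omega)\;\tau(\Lambda)^{-1}g, $$
Lemma~\ref{frame} gives (A3), with memory $\tau(\Lambda)\Delta$ in that fibre. As $\tau(\Lambda)^{-1}Df=D\Lambda^{-1}f$, we conclude that $U(f)=e^{iQ(f)}$.

The relation $U(\Lambda)U(f)U(\Lambda)^*=U(\Lambda f)$ is immediate. The left regular representation of $G$ is strongly continuous. So is $f\mapsto e^{iQ(f)}$, by dominated convergence, because $Q$ takes its values in the distributions. For a translation $f\ge0$ one has $Q(f)=J_X(f)\ge0$, which is the spectrum condition. The two covariance relations follow from the definitions and from (\ref{cov}). This proves part 1.

The operator $S$ commutes with $U(\Lambda)$ by construction and with $U(f)$ by Lemma~\ref{lift}. Choose unit vectors $\alpha_r\in L^2(G)$ whose supports shrink to the identity, and put $I_r\Phi=\alpha_r\otimes I_r^\circ\Phi$. Lemma~\ref{lift} gives $SI_r-I_rS_h\to0$. Let $v\in P_\eta\cK$. For $\Lambda$ near the identity, $u(\Lambda)^{-1}v\in P_{\eta/2}\cK$. For large $r$, (\ref{hard}) therefore yields
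$$ \|W(v)I_r\Phi-I_rW_0(v)\Phi\|
\le\sup_{\Lambda\in{\rm supp}\,\alpha_r}
\big\|\big(W_0(u(\Lambda)^{-1}v)-W_0(v)\big)(\Phi\otimes\Omega)\big\|, $$
which tends to zero. This proves part 2.

If $c_l=1$, then $\mu$ is the white noise of the closed span of the $e_{lm}$. It is invariant under the orthogonal operators $\tau(\Lambda)$, so the memory has the same law in every fibre. If $c_l=l^{-2}\ln^2l$, then (\ref{cl}) holds, and the mean of $\|\Delta\|^2_{H^{-s}}$ is at most $C\sum_ll^{-1-2s}\ln^2l<\infty$. Since $\tau(\Lambda)$ preserves the Sobolev spaces, part 3 follows.
\Bix

\medskip\noindent
{\bf Remark:} The construction also covers electrodynamics with massless charges, where the dressing considered in \cite{PSW} has infinite energy. Replace sections with $1$-forms, $\tau$ with the pull-back, $D$ with the gradient ($d_l^2=l(l+1)$, $l\ge1$), $e_{20}$ with $e_{10}$, and $\cM$ with the smooth gradients. Translations are again generated by the energy flux, and the estimates of Section~3 are unchanged. Adjoin the Fock space of the charged particles to $\cF_\eta$. The asymptotic gauge charges are
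$$ \sum_aq_af(n_a)+\la\Delta,Df\ra . $$
The memory $h$ of finitely many charges $q_a$ with directions $n_a$ obeys $\sum_mh_{lm}^2\le C/l$. It need not be square integrable, but $V(h)$ exists if $c_l=l$. The proof of Lemma~\ref{lift} then applies, with the mode $l=0$ left unabsorbed. After integration over $G$, every hard scattering matrix which conserves four-momentum and total charge has a unitary completion commuting with the Poincar\'e group and with all these charges.

\section{Conclusions}
The pessimistic expectation of \cite{PSW} is correct for states with continuous memory: they cannot scatter in any asymptotic representation. In front of an infravacuum, however, separability, positivity of the energy and BMS covariance are compatible with arbitrary hard scattering. The background has to be adapted to the problem in three ways. Its memory must fluctuate enough to absorb the point-like flux of a graviton, which by Prop.~\ref{nogo} rules out integrable memories. The shell structure then keeps the energy finite, and the coherent part $\beta$ allows the memory to change without any change in the soft energy flux.

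Several questions remain. Our operator $S$ is a completion of a given hard scattering matrix which obeys the leading soft theorem; we have neither derived it from Einstein's equations nor imposed subleading soft theorems. Our representation is reducible under the fields, like the direct integrals admitted in \cite{PSW,PS}. Finally, we have not treated Yang--Mills theory, the third case discussed in \cite{PSW}. There the asymptotic charges do not commute, and the operator $Z$ would need a non-abelian replacement.

\end{document}
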